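\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\mathit{Alt}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Dih}{\mathit{Dih}}
\newcommand{\Frob}{\mathit{Frob}}
\newcommand{\Spin}{\mathit{Spin}}

\begin{document}

\title{A short classification of the finite subgroups of exceptional
algebraic groups with irreducible centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liebeck and Thomas classified the finite subgroups of exceptional algebraic
groups whose connected centralizers lie in no proper parabolic subgroup. We give
a simpler proof, valid in all characteristics. One argument covers $E_8$, $F_4$
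and $G_2$, and the answers for $E_7$ and $E_6$ are read off from that for $E_8$.
We also make three corrections to the original tables.
\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group, defined over an algebraically closed field
of characteristic $p\ge 0$. A subgroup is \emph{$G$-irreducible}, in the sense
of Serre \cite{Ser}, when no proper parabolic subgroup of $G$ contains it. For a
finite subgroup $F$ of $G$ put $H(F)=C_G(F)^0$, and call $F$ \emph{admissible}
if $H(F)$ is $G$-irreducible. The admissible subgroups of the exceptional groups
were classified by Liebeck and Thomas \cite[Theorem 1]{LT}. The purpose of this
paper is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $G$ be a simple adjoint algebraic group of exceptional type in
characteristic $p\ge 0$. A nontrivial finite subgroup $F$ of $G$ is admissible
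if and only if $p\nmid |F|$ and $F$ is one of the subgroups in Tables
\ref{e8a}--\ref{g2}. Each line of the tables with $p\nmid|F|$ represents exactly
one $G$-class, and gives the type of $C_G(F)^0$ and the classes of the elements
of $F$.
\end{theorem}

\noindent\textbf{Remarks} (1) Our references to \cite{LT} are to its arXiv
version. The tables there need three corrections, which are included in Theorem
\ref{main}.
\begin{itemize}
\item[(a)] In $E_8$ there is a third class of subgroups $\Sym_4$, with connected
centralizer $\bar A_1A_1A_1$. It occurs inside the group $\Sym_4\times 2$ listed
in \cite{LT}.
\item[(b)] The involutions of that group $\Sym_4\times2$ are $2A^{10},2B^9$,
rather than $2A^{12},2B^7$.
\item[(c)] The subgroup $\Dih_6$ of $E_6$ has connected centralizer $A_1A_2$,
rather than $A_1A_1$. As a check, formula \eqref{dim} below gives it dimension
$(78-3\cdot2-2\cdot3)/6=11$.
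\end{itemize}
(2) The supplementary results of \cite{LT} on classical groups and on $\Aut E_6$
lie outside Theorem \ref{main}, and are not considered here.

\medskip
The proof in \cite{LT} treats the five types separately. It builds up the
$2$-groups one generator at a time, runs through the possible Fitting subgroups,
and quotes a result on finite simple subgroups for the insoluble case.
Irreducibility is then checked by computing composition factors. We replace
these steps as follows.

The group $E_7$ or $E_6$ is handled by adjoining a central element of order $2$
or $3$ and looking up the result for $E_8$. In the other three types, an
insoluble $F$ centralizes a unipotent element of class $E_8(a_7)$, and so lies
in $\Sym_5$ at once. For soluble $F$ we start from a minimal normal subgroup.
Almost all the $2$-groups then come from a single list of partitions (Lemma
\ref{orth}). The other groups are recovered from their action on the connected
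centralizer of a normal subgroup, where Lemma \ref{typeA} or triality gives
existence and conjugacy together. Irreducibility comes down to Schur's lemma.

Several ingredients are taken from \cite{LT}: the list of possible elements,
diagonalization in an orthogonal group, the use of triality, and the character
formula, including the count in Lemma \ref{nine} that excludes order $27$. The
subgroup $Q_8$ in Lemma \ref{last} goes back to \cite[2.15]{CLSS}, and the
subgroup $\Sym_5$ to \cite{LS90}. The description of $2$-subgroups of spin
groups by binary codes is well known (see \cite{Wood}). We do not assume any
result of \cite{LT}, the classification of irreducible connected subgroups
\cite{Tho}, or any classification of finite simple groups.

\medskip
\noindent\textbf{Notation} We keep the notation of \cite{LT}. Thus $n$ and $q^s$
stand for cyclic and elementary abelian groups, $\Dih_n$ is dihedral of order
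$n$, $G_{12}$ is dicyclic of order $12$, and $\Frob_{20}$ is the Frobenius group
of order $20$. A bar, as in $\bar A_1$, indicates a subgroup generated by long
root subgroups, and $B_r$ is a natural subgroup of type $SO_{2r+1}$. The Lie
algebra of $G$ is $L(G)$. A \emph{$p'$-group} is a finite group of order not
divisible by $p$. A subgroup $P\le F$ is \emph{self-centralizing} if $C_F(P)=P$.
A semisimple group has \emph{type $A$} if all its simple factors do.

\section{Preliminaries}

We begin with some general facts. Write $\chi$ for the character of $L(G)$, taken
to be the Brauer character when $p>0$.

\begin{prop}\label{basic}
Let $F$ be a finite subgroup of $G$.
\begin{itemize}
\item[\rm(i)] If $F$ is admissible, then $F$ is a $p'$-group, its subgroups are
admissible, and $H(F)$ is semisimple. Moreover $H(F)$ is $M$-irreducible for
every connected semisimple $M$ with $H(F)\le M\le G$.
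\item[\rm(ii)] A $p'$-group $F$ is admissible if and only if $H(F)$ centralizes
no nontrivial torus. This holds if $H(F)$ is semisimple of maximal rank, or if
it fixes no nonzero vector of $L(G)$.
\item[\rm(iii)] If $F$ is a $p'$-group, then
\begin{equation}\label{dim}
\dim H(F)=\frac1{|F|}\sum_{x\in F}\chi(x).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The centralizer of a nontrivial unipotent element lies in a proper parabolic
subgroup \cite{BT}, so admissible groups are $p'$-groups. For a $p'$-group $F$,
the group $H(F)$ is $G$-completely reducible \cite[3.10, 3.17]{BMR}. In other
words, whenever it lies in a parabolic subgroup it lies in a Levi factor; in
particular it is reductive. Levi subgroups are the centralizers of tori, which
gives (ii) and the semisimplicity in (i). Every proper parabolic subgroup of $M$
lies in one of $G$, and the rest of (i) follows. Finally, the Lie algebra of
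$H(F)$ is the fixed space of $F$ on $L(G)$ \cite[4.1]{Ric}, giving (iii).
\end{proof}

From now on $G$ is adjoint of exceptional type.

\begin{prop}\label{elts}
The elements $x\ne1$ for which $\la x\ra$ is admissible form those classes in
Table \ref{tabelts} whose order is not divisible by $p$. The centralizer
$C_G(x)$ is connected with centre $\la x\ra$, except for the classes $2B,4A$ in
$E_7$ and $3A$ in $E_6$.
\end{prop}

\begin{proof}
By Proposition \ref{basic} these are the semisimple elements with $C_G(x)^0$
semisimple. They correspond to the nodes of the extended Dynkin diagram with
label $m>1$ and $p\nmid m$, the order of $x$ being $m$ (see \cite{Bon}). The
values of $\chi$ follow from \eqref{dim}, since all generators of $\la x\ra$ are
conjugate.
\end{proof}

\begin{table}[ht]
\caption{Elements generating admissible subgroups}\label{tabelts}
\[
\begin{array}{|c|c|c|r|l|}
\hline
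G&x&C_G(x)^0&\chi(x)&\text{powers}\\ \hline
E_8&2A&A_1E_7&24&\\
&2B&D_8&-8&\\
&3A&A_8&-4&\\
&3B&A_2E_6&5&\\
&4A&A_1A_7&-4&2A\\
&4B&A_3D_5&0&2B\\
&5A&A_4^2&-2&\\
&6A&A_1A_2A_5&-3&2A,3B\\ \hline
G_2&2A&A_1A_1&-2&\\
&3A&A_2&5&\\ \hline
\end{array}
\quad
\begin{array}{|c|c|c|r|l|}
\hline
G&x&C_G(x)^0&\chi(x)&\text{powers}\\ \hline
E_7&2A&A_1D_6&5&\\
&2B&A_7&-7&\\
&3A&A_2A_5&-2&\\
&4A&A_1A_3^2&-3&2A\\ \hline
E_6&2A&A_1A_5&-2&\\
&3A&A_2^3&-3&\\ \hline
F_4&2A&B_4&20&\\
&2B&A_1C_3&-4&\\
&3A&A_2A_2&-2&\\
&4A&A_1A_3&0&2A\\ \hline
\end{array}
\]
\end{table}

The next proposition collects standard facts about subsystem subgroups, all
determined by the root system and the Weyl group (see \cite{Car} and
\cite[Chapter 11]{LSbk}). In Table \ref{tabsub}, $V_n$ denotes a natural module
for a simple factor, or its dual; for $D_4$ it is any of the three
$8$-dimensional modules, and $V_{27}$ is a minimal module for $E_6$. Different
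tensor factors belong to different simple factors. A cyclic group is named by
the class of its generators.

\begin{prop}\label{sub}
Let $P$ and $K$ be as in Table \ref{tabsub}, with $p\nmid|P|$. The subsystem
subgroup $K$ is unique up to conjugacy, $P=Z(K)=C_G(K)$ and $K=H(P)$. The group
$\Gamma=N_G(P)/K\le\Out K$ acts as follows.
\begin{itemize}
\item[\rm(i)] If $P$ is cyclic then $\Gamma=\Aut P$. Inversion induces the
nontrivial graph automorphism on each factor other than $A_1$. For $5A$, a
generator of $\Gamma$ interchanges the two factors.
\item[\rm(ii)] If $P=3^2$ then $\Gamma=\Aut P$. The centres of the four factors
are the four subgroups of order $3$ in $P$.
\item[\rm(iii)] If $P=2^2$ then each factor is $\Spin_8$ with centre $P$. The
subgroup of $\Gamma$ preserving each factor is $\Aut P=\Sym_3$. In $E_8$ the two
factors are interchanged by $\Gamma$.
\end{itemize}
For $p\ne2$, $L(G)$ is the direct sum of $L(K)$ and modules of the shapes given
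in the last column.
\end{prop}

\begin{table}[ht]
\caption{Some subsystem subgroups}\label{tabsub}
\[
\begin{array}{|c|c|c|c|l|}
\hline
G&P&K&\Gamma&\text{summands of }L(G)/L(K)\\ \hline
E_8&3A&A_8&2&\Lambda^3V_9\\
&3B&A_2E_6&2&V_3\otimes V_{27}\\
&4A&A_1A_7&2&\Lambda^4V_8\text{ (once)},\ V_2\otimes\Lambda^2V_8\\
&5A&A_4^2&4&V_5\otimes\Lambda^2V_5\\
&6A&A_1A_2A_5&2&V_2\otimes\Lambda^3V_6,\ V_3\otimes\Lambda^2V_6,\
V_2\otimes V_3\otimes V_6\\
&3^2&A_2^4&GL_2(3)&V_3\otimes V_3\otimes V_3\\
&2^2&D_4^2&\Sym_3\times2&V_8\otimes V_8\\ \hline
F_4&3A&A_2A_2&2&V_3\otimes S^2V_3\\
&2^2&D_4&\Sym_3&V_8\\ \hline
G_2&3A&A_2&2&V_3\\ \hline
\end{array}
\]
\end{table}

We use Proposition \ref{sub} in the following way. As $C_G(K)=P$, the group
$N_G(P)/P$ is the full preimage of $\Gamma$ in $\Aut K$. So finite groups $F$
with $P\trianglelefteq F$ correspond bijectively to finite subgroups $\Phi=F/P$
of this preimage. The correspondence respects $K$-conjugacy, and
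$H(F)=C_K(\Phi)^0$. In particular there is no extension problem to solve.

For any semisimple $K$, call $\Phi\le\Aut K$ \emph{admissible} if it is a
$p'$-group and $C_K(\Phi)^0$ is $K$-irreducible. This property passes to
subgroups of $\Phi$, and to the group induced by $\Phi$ on an invariant factor
of $K$. In the correspondence above, if $F$ is admissible then so is $\Phi$.

\begin{lem}\label{typeA}
Let $K$ be semisimple of type $A$.
\begin{itemize}
\item[\rm(i)] An admissible subgroup of $\Aut K$ contains no nontrivial inner
automorphism.
\item[\rm(ii)] Let $\Delta$ be a $p'$-subgroup of $\Out K$. For each
$\Delta$-orbit of simple factors, of type $A_{n-1}$ say, choose a group $C$ as
follows. If the stabilizer of a factor acts trivially on its diagram, take
$C=SL_n$. Otherwise take $C=SO_n$ or, for even $n$, $C=Sp_n$. These choices
parametrize the $K$-classes of admissible subgroups of $\Aut K$ with image
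$\Delta$. The connected fixed group is, up to isogeny, the product of the groups
$C$, each embedded diagonally in its orbit.
\item[\rm(iii)] If $p$ divides none of the numbers $n$, then a $K$-irreducible
subgroup fixes no nonzero vector of $L(K)$.
\end{itemize}
\end{lem}

\begin{proof}
An irreducible subgroup of $K$ acts irreducibly on each natural module, so (iii)
is Schur's lemma. For the rest we may take $K$ adjoint. An element of $PGL_n$
centralizing a connected irreducible subgroup lifts to a matrix commuting with
it up to scalars. By connectedness the scalars are $1$, so the element is
trivial. This gives (i).

It follows that, in an admissible group, the stabilizer of a factor $K_1=PGL_n$
acts on $K_1$ either trivially or through a single outer involution. In the
second case $p\ne2$, and the involution is defined by a nondegenerate symmetric
or alternating form. Each kind of form gives one $K_1$-class.

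By (i), an admissible group with image $\Delta$ is the image of a section
$\sigma:\Delta\to\Aut K$. On the product of the factors in the orbit of $K_1$,
the action $\sigma$ is induced from the action of the stabilizer $\Delta_1$ on
$K_1$. The fixed group there is therefore a diagonal copy of $C_{K_1}(\Delta_1)$.
Conversely, induction produces a section from each choice in (ii). Finally,
suppose two sections $\sigma,\sigma'$ give the same action of $\Delta_1$ on
$K_1$. Then the automorphism acting on each factor $\delta K_1$ as
$\sigma'(\delta)\sigma(\delta)^{-1}$ is well defined and inner, and it conjugates
$\sigma$ to $\sigma'$ on this orbit.
\end{proof}

By (i), if $F$ is admissible, $P\le F$, and $C_G(P)$ is connected of type $A$
with centre $P$, then $P$ is self-centralizing in $F$. This applies to $\la x\ra$
for $x$ in the classes $3A,4A,5A,6A$ of $E_8$, the class $3A$ of $F_4$, and both
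classes of $G_2$.

\begin{lem}\label{orth}
Let $p\ne2$, let $V$ be an orthogonal space of dimension $n=8$, $9$ or $16$, and
let $E$ be an admissible subgroup of $SO(V)$ containing its centre. Then
$V=V_1\perp\dots\perp V_k$ with $C_{SO(V)}(E)^0=\prod SO(V_i)$. The dimensions of
the $V_i$ form one of the following partitions:
\[
\begin{array}{ll}
n=8:&(8),\ (4^2);\\
n=9:&(9),\ (8,1),\ (6,3),\ (5,4),\ (5,3,1),\ (4^2,1),\ (3^3);\\
n=16:&(16),\ (12,4),\ (10,6),\ (8^2),\ (8,4^2),\ (6^2,4),\ (4^4),\\
&(9,3^2,1),\ (7,5,3,1),\ (7,3^3),\ (5^3,1),\ (5^2,3^2),\\
&(6,3^3,1),\ (5,4,3^2,1),\ (4,3^4),\ (3^5,1).
\end{array}
\]
The group $E$ consists of all elements of $SO(V)$ acting as $\pm1$ on each $V_i$,
with one exception. For $(4^4)$ it may instead be the subgroup of elements with
an even number of signs $-1$; we denote this case by $(4^4)'$. Each case gives
one $SO(V)$-class.
\end{lem}

\begin{proof}
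If an element of $E$ had an eigenvalue other than $\pm1$, its eigenspace would be
totally singular and invariant under the centralizer of $E$. Hence
$\hat E=\la E,-1\ra$ is elementary abelian. Let $V_1,\dots,V_k$ be its weight
spaces, with distinct weights $\epsilon_1,\dots,\epsilon_k$. The connected
centralizer is $\prod SO(V_i)$. It fixes no singular line, so no part equals $2$
and at most one equals $1$.

Call $I\subseteq\{1,\dots,k\}$ a \emph{relation} if $\prod_{i\in I}\epsilon_i=1$
on $\hat E$. The relations form a binary code, whose annihilator is $\hat E$.
Every relation has even size, as $-1\in\hat E$, and none has size $2$. If $n$ is
even then the odd parts form a relation, because $\hat E\le SO(V)$.

For $n\le9$ we have $k\le3$, so there is no nonempty relation. For $n=16$ we have
$k\le6$, and there is at most one nonempty relation. Indeed, if $k\le5$ then two
relations of size $4$ would differ by one of size $2$. If $k=6$ then the
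partition is $(3^5,1)$, the whole set is a relation, and a relation of size $4$
would have a complement of size $2$. So if there are odd parts, they form the
only nonempty relation and number $4$ or $6$. If there are none, a nonempty
relation can occur only for $(4^4)$.

This gives the stated partitions and groups. As $E$ is centralized by a
reflection, its $O(V)$-class is a single $SO(V)$-class.
\end{proof}

\begin{prop}\label{graph}
Let $p\ne2,3$.
\begin{itemize}
\item[\rm(i)] Up to inner automorphisms, $E_6$ has two outer automorphisms of
order $2$, with connected fixed groups $F_4$ and $C_4$.
\item[\rm(ii)] Let $D=PSO_8$. Each coset of order $3$ in $\Aut D/D$ contains two
$D$-classes of elements $\tau$ of order $3$, with $C_D(\tau)=G_2$ and $PGL_3$. On
each $8$-dimensional module, $G_2$ acts with summands of dimensions $7,1$, and
$PGL_3$ acts as on its adjoint module.
\item[\rm(iii)] If $C_D(\tau)=PGL_3$, an automorphism of $D$ inverting $\tau$
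induces an outer automorphism of $PGL_3$.
\end{itemize}
\end{prop}

\begin{proof}
For (i) and (ii) see \cite[Tables 4.3.1, 4.7.1]{GLS}. The group $C_D(\tau)$ is
connected because $\tau$ fixes no involution of $Z(\Spin_8)$. In (iii), the
automorphism interchanges the two nontrivial eigenspaces of $\tau$ on $L(D)$.
These are the inequivalent modules $S^3V_3$ and its dual.
\end{proof}

\begin{prop}\label{s5}
Let $G=E_8$ with $p=0$ or $p\ge7$. Let $X$ be a diagonal subgroup $A_1$ of
$A_4^2$ acting with highest weight $4$ on both natural modules, and let $u\ne1$
be a unipotent element of $X$. Then $S=C_G(X)\cong\Sym_5$, and
$C_G(u)=U\rtimes S$ with $U$ connected and unipotent.
\end{prop}

\begin{proof}
The first assertion is \cite[1.5]{LS90}. The element $u$ is regular in $A_4^2$,
so it lies in the class $E_8(a_7)$ \cite[\S4.17]{Law}. Hence $U=C_G(u)^0$ is
unipotent and $C_G(u)/U\cong\Sym_5$ \cite[Table 22.1.1]{LSbk}. The $p'$-group $S$
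is then a complement to $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The cases $G=E_8$, $F_4$ and $G_2$}

Let $G$ be one of these groups, let $F\ne1$ be admissible, and put $H=H(F)$. By
Proposition \ref{elts}, the elements of $F$ have order at most $6$. Each lemma
below that identifies $F$ does so up to conjugacy. It also shows that the groups
found exist and are admissible whenever $p\nmid|F|$. When we say that $H$ has no
fixed vectors, we mean no nonzero ones.

Where the classes of elements are not given explicitly, they are found as
follows. The power maps in Table \ref{tabelts} determine the class of an element
of order $4$ from its square, and the classes of the powers of an element of
order $6$. Any remaining class is determined by applying \eqref{dim} to $F$ or to
a subgroup whose centralizer is already known.

Call an involution $z$ a \emph{spin involution} if it lies in the class $2B$ of
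$E_8$ or the class $2A$ of $F_4$. Then $C_G(z)$ is the half-spin group $D_8$ or
the group $\Spin_9$, and $C_G(z)/\la z\ra=SO(V)/Z(SO(V))$ with $n=\dim V=16$ or
$9$. The fixed space of $z$ on $L(G)$ is $\Lambda^2V$.

\begin{lem}\label{spin}
If $Z(F)$ contains a spin involution $z$, then $F$ is one of the groups labelled
by a partition in Table \ref{e8a} or \ref{f4}.
\end{lem}

\begin{proof}
The preimage $E$ of $F/\la z\ra$ in $SO(V)$ is admissible, so it is given by
Lemma \ref{orth}. Conversely, each $E$ in that lemma gives a group $F$ for which
$H$ is the image of $\prod\Spin(V_i)$. Then $z\in H$, so the fixed vectors of $H$
lie in
\[
\Lambda^2V=\bigoplus_i\Lambda^2V_i\oplus\bigoplus_{i<j}V_i\otimes V_j .
\]
There are none here, so $F$ is admissible.

The structure of $F$ follows from the usual rules in a Clifford algebra. Let
$e\in E$ be non-scalar, with $(-1)$-eigenspace of dimension $d$. Its two lifts to
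$F$ have square $z^{d/2}$. Lifts of two elements commute exactly when their
$(-1)$-eigenspaces meet in even dimension. In particular the two lifts of $e$ are
conjugate in $C_G(z)$, so they have trace $0$ on the $(-1)$-eigenspace of $z$.
Thus $\chi$ takes the value $((n-2d)^2-n)/2$ on them, and their classes are
\[
\begin{array}{llll}
E_8:&2A\ (d=4,12),&2B\ (d=8),&4B\ (d=6,10);\\
F_4:&2B\ (d=4),&2A\ (d=8),&4A\ (d=6).
\end{array}
\]
This gives the entries in the tables.
\end{proof}

\begin{lem}\label{four}
An admissible four-group contains one or three spin involutions.
\end{lem}

\begin{proof}
There are no such groups in $G_2$, where involutions generate self-centralizing
subgroups. If the group contains a spin involution, apply Lemma \ref{spin}. If
not, \eqref{dim} gives its centralizer dimension $80$ in $E_8$, or $10$ in $F_4$.
But its connected centralizer is semisimple, and is that of a noncentral element
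of $A_1E_7$ or $A_1C_3$. In the first case it has dimension at most $72$, by
Table \ref{tabelts} for $E_7$. In the second it is $A_1^2C_2$, of dimension $16$.
\end{proof}

\begin{lem}\label{insol}
If $F$ is insoluble, then $G=E_8$ and $F$ is $\Alt_5$ or $\Sym_5$, as in Table
\ref{e8b}.
\end{lem}

\begin{proof}
By Burnside's $p^aq^b$ theorem, $30$ divides $|F|$. So $G=E_8$, $p=0$ or $p\ge7$,
and $H$ is irreducible in the centralizer $K=A_4^2$ of an element of order $5$.
A connected irreducible subgroup of $SL_5$ is $SL_5$, $SO_5$, or $A_1$ with
highest weight $4$. In each of these a regular unipotent element has a single
Jordan block. Hence a regular unipotent element $u$ of $H$ is regular in $K$, and
we may take it to be the element in Proposition \ref{s5}. Thus
$F\le U\rtimes S$. Since $F$ is a $p'$-group and $U$ is unipotent, the
Schur--Zassenhaus argument conjugates $F$ into $S$. So we may take $F=S$ or $S'$.

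Conversely, $X\le H(S)$ has no fixed vectors in $L(K)$, by Lemma
\ref{typeA}(iii). It has none in $V_5\otimes\Lambda^2V_5$, because $\Lambda^2V_5$
is the sum of the irreducible modules of highest weights $6$ and $2$. So $S$ is
admissible. Its transpositions and $3$-cycles are powers of elements of order
$6$, so they lie in $2A$ and $3B$. Its other involutions lie in $2B$, by Lemma
\ref{four}. Now \eqref{dim} gives $\dim H(S')=3$, whence $H(S')=H(S)=X$.
\end{proof}

From now on we assume that $F$ is soluble.

\begin{lem}\label{nine}
Let $G=E_8$.
\begin{itemize}
\item[\rm(i)] If $x\in F$ lies in $3B$ and $y\in C_F(x)\setminus\la x\ra$, then
$\la x,y\ra$ is self-centralizing, and is the group $6A$ or $3^2$ of Table
\ref{tabsub}.
\item[\rm(ii)] $|F|$ is not divisible by $27$.
\item[\rm(iii)] If $F$ has a normal subgroup $P\cong3^2$, then $F$ is as in Table
\ref{e8b}.
\end{itemize}
\end{lem}

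\begin{proof}
(i) By Lemma \ref{typeA}(i), $y$ centralizes the factor $A_2$ of
$C_G(x)=A_2E_6$, so it lies in the simply connected factor $E_6$. Then
$C_G(x,y)=A_2C_{E_6}(y)$ is connected and semisimple, hence is $A_1A_2A_5$ or
$A_2^4$. This has type $A$, and its centre, of order $6$ or $9$, must be
$\la x,y\ra$.

(ii) An admissible group of order $9$ or $27$ has exponent $3$. Its non-identity
elements lie in $3B$, since an element of $3A$ generates a self-centralizing
subgroup. For a group $F_1$ of order $27$, \eqref{dim} therefore gives
$\dim H(F_1)=(248+26\cdot5)/27=14$. On the other hand $F_1$ has a normal subgroup
$P\cong3^2$, with $H(P)=A_2^4$ by (i). The group $F_1/P$ has orbits of lengths
$3$ and $1$ on the factors. So $H(F_1)=A_2A_2$ by Lemma \ref{typeA}, a
contradiction.

(iii) Here $K=H(P)=A_2^4$, and $F/P$ maps isomorphically onto a subgroup $\Delta$
of $GL_2(3)$. By (ii), $\Delta$ is a $2$-group, and it has no element of order
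$8$. So it is either $Q_8$ or conjugate to a subgroup of the monomial group
$\Dih_8$.

Suppose $\Delta=Q_8$. Lemma \ref{typeA} provides an admissible $\Phi\le\Aut K$
with image $SL_2(3)$, and by uniqueness we may assume that $F/P\le\Phi$. Both
$\Phi$ and $F/P$ have connected fixed group $A_1$, so these fixed groups
coincide. Then the preimage of $\Phi$ is admissible in $G$, contrary to (ii).

Up to conjugacy in $GL_2(3)$, this leaves six groups $\Delta$. By Lemma
\ref{typeA} each gives one class of groups $F$, as follows:
\[
\begin{array}{c|cccccc}
\Delta&1&\la-1\ra&\la{\rm diag}(1,-1)\ra&2^2&4&\Dih_8\\ \hline
H&A_2^4&A_1^4&A_1A_2A_2&A_1^3&A_1^2&A_1^2
\end{array}
\]
If $\Delta=1$ then $H$ has maximal rank. In the other cases the orbits of
$\Delta$ on the factors have length at most $2$. So among any three factors, one
lies in a different orbit from the other two. Hence some simple factor of $H$
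acts on each summand $V_3\otimes V_3\otimes V_3$ as on a sum of nontrivial
irreducible modules. Together with Lemma \ref{typeA}(iii), this shows that $H$
has no fixed vectors in $L(G)$.
\end{proof}

\begin{lem}\label{odd}
If $F$ has a nontrivial normal subgroup of odd order, then $F$ is as in Table
\ref{e8b}, \ref{f4} or \ref{g2}.
\end{lem}

\begin{proof}
Let $A$ be a minimal normal subgroup of odd order. If $A$ contains an element of
class $3A$ or $5A$, then $A$ is cyclic and self-centralizing. Otherwise $G=E_8$,
and by Lemma \ref{nine}(i) either $A=3^2$ or $A=\la x\ra$ with $x\in3B$. In the
last case, Lemma \ref{nine}(i) applied to a central involution of a Sylow
$2$-subgroup of $C_F(x)$ shows that this Sylow subgroup has order at most $2$. So
$|C_F(x)|$ divides $18$. Thus $C_F(x)$ is cyclic of order $3$ or $6$, or has a
characteristic subgroup $3^2$.

By Lemma \ref{nine}(iii), we may therefore assume that $F$ has a
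self-centralizing cyclic normal subgroup $P$ of class $3A$, $5A$, $6A$ or $3B$.
Then $F/P$ embeds in $\Gamma=\Aut P$. The case $F=P$ is Proposition \ref{elts},
so let $F\ne P$; in particular $p\ne2$. When $K=H(P)$ has type $A$, Lemma
\ref{typeA} lists the classes of $F$ and shows that $H$ has no fixed vectors in
$L(K)$. Only the summands in Table \ref{tabsub} remain to be checked.

\emph{Class $3A$.} There is one class, $F=\Dih_6$. We have $H=B_4$, $A_1A_1$ or
$A_1$ for $G=E_8$, $F_4$ or $G_2$. There are no fixed vectors, since $SO_n$ has
none in $\Lambda^iV_n$ for $0<i<n$.

\emph{Class $5A$.} We obtain $F=\Dih_{10}$ or $\Frob_{20}$, with $H=B_2^2$ or
$B_2$. There are no fixed vectors, since $V_5$ and $\Lambda^2V_5$ are
inequivalent irreducible modules for $SO_5$.

\emph{Class $6A$.} There are two classes, with $H=\bar A_1A_1C_3$ and
$\bar A_1A_1A_3$. Every summand has a tensor factor $V_2$ or $V_3$, so there are
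no fixed vectors. The group $F$ is $\Dih_{12}$ or $G_{12}$. In $\Dih_{12}$ the
elements outside $P$ are $2A^3,2B^3$ by Lemma \ref{four}, and \eqref{dim} gives
$\dim H=27$. In $G_{12}$ they are $4A^6$, and $\dim H=21$. So these groups
correspond to $\bar A_1A_1C_3$ and $\bar A_1A_1A_3$ respectively.

\emph{Class $3B$.} Here $F=\Dih_6$, and $F/P$ induces outer involutions on both
factors of $A_2E_6$. By Lemma \ref{typeA} and Proposition \ref{graph}(i) there
are at most two classes, with $H=A_1F_4$ and $A_1C_4$. Both are admissible,
because the group $\Dih_{12}$ just found contains two subgroups $\Dih_6$ that are
not $G$-conjugate.
\end{proof}

We may now assume that $F$ has no nontrivial normal subgroup of odd order. Put
$Q=O_2(F)$. As $F$ is soluble, $Q\ne1$ and $C_F(Q)\le Q$. By Lemma \ref{four},
the spin involutions of $Z(Q)$ together with $1$ form a subgroup $Z$, which is
normal in $F$.

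\begin{lem}\label{trial}
If $Z\ne1$, then $F$ is as in Table \ref{e8a}, \ref{e8b} or \ref{f4}.
\end{lem}

\begin{proof}
Let $P\le Z$ be a minimal normal subgroup of $F$. By Lemma \ref{spin}, $|P|\le8$.
Irreducible subgroups of $GL_3(2)$ have order divisible by $7$, so $|P|\ne8$. If
$|P|=2$ then Lemma \ref{spin} applies.

So $P=2^2$, and $F$ permutes its involutions transitively. We have
$K=H(P)=D_4^r$, where $r=2$ for $E_8$ and $r=1$ for $F_4$. Fix an involution
$z\in P$. The preimage of $C_F(z)/\la z\ra$ in $SO(V)$ is abelian by Lemma
\ref{orth}, so $C_F(z)$ normalizes each factor of $K$. As $C_F(z)$ has odd index,
so does $F$. Put $D=PSO_8$, and let $N$ be the group of $r$-tuples in
$(\Aut D)^r$ whose entries induce the same automorphism of $P$. Then
$\Phi=F/P\le N$, and all of $N$ is induced by $N_G(P)$.

By Lemma \ref{orth} with $n=8$, each projection of $\Phi$ meets $D$ in a group of
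order at most $2$. Hence $\Phi\cap D^r$ is a central $2$-subgroup of $\Phi$, with
quotient $3$ or $\Sym_3$. It follows that $\Phi$ has a normal subgroup
$\la\tau\ra$ of order $3$ and $2$-power index. Its preimage in $F$ is $\Alt_4$.

Write $\tau=(\tau_i)$ and $L=\prod C_D(\tau_i)$. If all factors of $L$ were $G_2$,
then $H$ would fix a $2$-space of $V$ pointwise, and hence a nonzero singular
vector. So $L=A_2^r$, or $r=2$ and $L=A_2G_2$. In each case $\la\tau\ra$ is unique
up to conjugacy, by Propositions \ref{graph}(ii) and \ref{sub}(iii).

The centralizer of $\tau$ in $N$ is $\la\tau\ra\times L$. By Proposition
\ref{graph}, some element of $N$ inverts $\tau$, and it induces an outer
automorphism on each factor $A_2$. Thus $N_N(\la\tau\ra)/\la\tau\ra=L.2$ embeds in
$\Aut L$. The group $\Psi=\Phi/\la\tau\ra$ is an admissible $2$-subgroup of it.

If $L=A_2^r$, then by Lemma \ref{typeA} either $\Psi=1$ or $\Psi$ lies in a unique
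class of subgroups of order $2$. This gives $F=\Alt_4$ or $\Sym_4$, with $H=A_2^r$
or $A_1^r$. (An extension of $2^2$ by $\Sym_3$ acting faithfully is $\Sym_4$.)

If $L=A_2G_2$, then $L.2=\Aut(A_2)\times G_2$. Both projections of $\Psi$ have
order at most $2$: the first by Lemma \ref{typeA}, and the second because
involutions in $G_2$ generate self-centralizing subgroups. So we may take
$\Psi\le\la t\ra\times\la s\ra$, where $t$ is an outer involution of $A_2$ and $s$
is an involution of $G_2$. The factor $G_2$ lifts isomorphically to $K$, where it
centralizes the preimage of $\la t\ra$. We obtain five classes:
\[
\begin{array}{c|ccccc}
\Psi&1&\la s\ra&\la t\ra&\la st\ra&\la s,t\ra\\ \hline
F&\Alt_4&\Alt_4\times2&\Sym_4&\Sym_4&\Sym_4\times2\\
H&A_2G_2&\bar A_1A_1A_2&A_1G_2&\bar A_1A_1A_1&\bar A_1A_1A_1
\end{array}
\]

It remains to prove admissibility; note that $p\ne2,3$. In every case $H$
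contains the subgroup $H_1=SO_3$ of $PGL_3$ in the first factor $D_4$. If $r=2$,
it also contains a subgroup $H_2$ of the second factor, which is either $SO_3$
again or $A_1A_1<G_2$. On each $8$-dimensional module these groups act as sums of
inequivalent irreducible orthogonal modules, of dimensions $5,3$ and $4,3,1$
respectively. So $H_i$ has no fixed vectors in $L(D_4)=\Lambda^2V_8$, and $H_1$
has none in $V_8$ or $V_8\otimes V_8$.
\end{proof}

\begin{lem}\label{last}
If $Z=1$, then either $|F|=2$, or $G=E_8$ and $F$ is $4$, $Q_8$ or $SL_2(3)$, as
in Table \ref{e8b}.
\end{lem}

\begin{proof}
By Lemma \ref{four}, a normal four-group of $Q$ would contain a spin involution
central in $Q$. So there is no such four-group. Let $z\in Z(Q)$ be an involution.
If $Q=\la z\ra$ then $F=Q$. Otherwise $z$ lies in a normal subgroup of $Q$ of
order $4$, which must be cyclic, say $\la e\ra$. Since $e^2=z$ is not a spin
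involution, $G=E_8$ and $e\in4A$. Then $\la e\ra$ is self-centralizing, so $Q$ is
$\la e\ra$ or $Q_8$.

If $Q=\la e\ra$ then $F=Q$, as $\Aut Q$ is a $2$-group. If $Q=Q_8$ then $F/Q$
embeds in $\Out Q=\Sym_3$. A Sylow $2$-subgroup of $F$ normalizes one of the three
self-centralizing subgroups of order $4$ in $Q$, so it has order $8$. Hence $F$
is $Q_8$ or $SL_2(3)$. We now show that each of these gives exactly one class.

\emph{The group $Q_8$.} Put $K=C_G(e)=A_1A_7$. By Lemma \ref{typeA}, $M=H(Q)$ is
$A_1C_4$ or $A_1D_4$, and \eqref{dim} gives $\dim M=31$. So $M=A_1D_4$, and $Q$
is determined by $e$ up to $K$-conjugacy. Conversely, $A_1D_4$ has no fixed
vectors in $L(K)$, $\Lambda^4V_8$ or $V_2\otimes\Lambda^2V_8$. The corresponding
group of order $8$ is therefore admissible. Its centre is $\la z\ra$, so it is
$Q_8$ by the first paragraph.

\emph{The normalizer of $Q$.} All elements of order $4$ in $Q$ lie in $4A$, so
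the uniqueness just proved makes $N_G(Q)$ transitive on them. The fixed space of
$z$ on $L(G)$ is
\[
L(K)\oplus\Lambda^4V_8=L(M)\oplus W_1\oplus W_2\oplus W_3 ,
\]
where $W_1\subset L(K)$ and $W_2\oplus W_3=\Lambda^4V_8$. The $W_i$ are the
irreducible $35$-dimensional $D_4$-modules of highest weights $2\lambda_1$,
$2\lambda_3$, $2\lambda_4$. The group $Q$ acts on each by a nontrivial linear
character. Since $N_G(Q)$ permutes these three characters transitively, the $W_i$
are their three eigenspaces.

Consequently, an element of $N_G(Q)$ has order $3$ in $\Out Q$ exactly when it
induces a triality on $D_4$, and such elements exist. An element of $N_G(Q)$
centralizing $M$ preserves each $W_i$, so it induces an inner automorphism of
$Q$. After multiplication by an element of $Q$ it lies in $C_K(M)$, which is
$\la e\ra$ by Schur's lemma. Thus $N_G(Q)/Q$ embeds in $\Aut M$, and contains all
inner automorphisms and trialities.

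\emph{The group $SL_2(3)$.} By the above, $F/Q$ is generated by an automorphism
of order $3$ inducing a triality $\tau$ on $D_4$. It is trivial on $A_1$, by
Lemma \ref{typeA}(i). As $H$ is irreducible on $V_8$, the fixed group of $\tau$
is $PGL_3$. This determines $F$ up to $M$-conjugacy, and $H=\bar A_1A_2$.
Conversely, for $p\ne3$ this automorphism defines a subgroup $F\cong SL_2(3)$
with $H$ irreducible in $K$. Then $H$ has no fixed vectors in $L(K)$ or in
$V_2\otimes\Lambda^2V_8$. In particular it has none in $W_1$, and hence none in
$W_2$ or $W_3$, since $F$ permutes the $W_i$ cyclically.
\end{proof}

No two lines of the tables for a given $G$ have the same isomorphism type of $F$
and the same type of $H$. So the classes we have found are distinct, and Theorem
\ref{main} is proved for $E_8$, $F_4$ and $G_2$.

\subsection{The cases $G=E_7$ and $E_6$}

Put $q=2$ if $G=E_7$, and $q=3$ if $G=E_6$.

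Suppose first that $p=q$. By Proposition \ref{elts}, a nontrivial admissible $F$
is a $3$-group in $E_7$ and a $2$-group in $E_6$. A central element $x$ of prime
order has centralizer $A_2A_5$ or $A_1A_5$, of type $A$. Hence $F=\la x\ra$, as
in Tables \ref{e7} and \ref{e6}.

Now let $p\ne q$. Take $x\in E_8$ in the class $2A$ if $q=2$, and in $3B$ if
$q=3$. Then $C_{E_8}(x)=AY$, where $A=SL_q$, $Y$ is the simply connected cover of
$G$, and $Z(A)=Z(Y)=\la x\ra$. For a finite subgroup $F$ of $G=Y/\la x\ra$, write
$\tilde F$ for its preimage in $Y$.

\begin{lem}\label{lift}
The map $F\mapsto(\tilde F,x)$ gives a bijection from the $G$-classes of
admissible subgroups of $G$ to the $E_8$-classes of pairs $(J,y)$, where $J$ is
admissible in $E_8$ and $y\in Z(J)$ is conjugate to $x$. The type of $H(F)$ is
obtained from that of $H(\tilde F)$ by deleting the factor $A$.
\end{lem}

\begin{proof}
We have $H(\tilde F)=A\,C_Y(\tilde F)^0$, and $C_Y(\tilde F)^0$ maps onto $H(F)$.
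If $\tilde F$ is admissible then so is $F$, by Proposition \ref{basic}(i).
Conversely, let $F$ be admissible. A torus centralizing $H(\tilde F)$ lies in
$C_{E_8}(A)^0=Y$ and centralizes the $Y$-irreducible group $C_Y(\tilde F)^0$, so
it is trivial. Thus $\tilde F$ is admissible, by Proposition \ref{basic}(ii).

Given a pair $(J,y)$, we may assume that $y=x$. By Lemma \ref{typeA}(i), $J$
centralizes $A$, so $J\le Y$. Finally, subgroups of $Y$ are conjugate under $AY$
if and only if they are conjugate under $Y$.
\end{proof}

We now pick out these pairs from Tables \ref{e8a} and \ref{e8b}. In each case we
check that $N_{E_8}(J)$ is transitive on the possible elements $y$, so that each
$J$ contributes just one class.

For $G=E_6$, the groups with a central element in $3B$ are $3$, $6$, $3^2$ and
$3\times\Dih_6$. Transitivity holds for the first three by Proposition \ref{sub}.
The last is normal in $3^2.2^2$, which inverts its centre. The nontrivial
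quotients $J/\la y\ra$ give Table \ref{e6}.

For $G=E_7$, the groups in Table \ref{e8b} with a central involution are
\[
2,\quad 4,\quad Q_8,\quad SL_2(3),\quad 6,\quad \Dih_{12},\quad G_{12},\quad
\Alt_4\times2,\quad \Sym_4\times2 .
\]
In each of them this involution is unique and lies in $2A$.

Now let $J$ be in Table \ref{e8a}, and use the notation of Lemma \ref{spin}. An
element $y\in J$ of class $2A$ is a lift of an element of $E$ whose
$(-1)$-eigenspace $W$ has dimension $4$. Suppose $W$ is the sum of two spaces
$V_i$ of dimensions $3$ and $1$. Then $E$ contains the sign change on the
$1$-space and a third odd-dimensional $V_j$, whose lifts do not commute with $y$.
So $y$ is central exactly when $W$ is one of the $V_i$. The relevant groups are
therefore those with a part $4$, other than $(4^4)'$.

Any two $4$-dimensional spaces $V_i$ are interchanged by an element of $SO(V)$
normalizing $E$. The two lifts belonging to $V_i$ are interchanged by a diagonal
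element with one eigenvalue $-1$ on $V_i$ and one elsewhere; this element
centralizes $E$. So transitivity holds again, and we obtain Table \ref{e7}.

The classes of elements also follow from Lemma \ref{lift}, applied to cyclic
subgroups. In $E_7$, elements of $J\setminus\la y\ra$ of order $2$ map to $2A$,
those in $4A$ to $2B$, those in $4B$ to $4A$, and those of order $3$ or $6$ to
$3A$. In $E_6$ the class is determined by the order. This completes the proof of
Theorem \ref{main}. \qed

\section{Tables of results}

In Tables \ref{e8a} and \ref{f4}, a partition refers to Lemma \ref{orth}, and
$H(F)$ then lies in $D_8$ or $B_4$. In the other lines of Tables \ref{e8b},
\ref{f4} and \ref{g2}, the last column gives a subsystem subgroup containing
$H(F)$, unless $F$ is cyclic. In Tables \ref{e7} and \ref{e6} it gives the
subgroup $\tilde F$ of $E_8$, for $p\ne q$. An entry such as $2A^4$ means four
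elements of class $2A$.

\begin{table}[ht]
\caption{$G=E_8$: admissible subgroups with a central element in $2B$}\label{e8a}
\[
\begin{array}{|c|c|c|c|}
\hline
F&C_G(F)^0&\text{elements}&\text{partition}\\ \hline
2&D_8&2B&(16)\\
2^2&A_1^2D_6&2A^2,2B&(12,4)\\
2^2&D_4^2&2B^3&(8^2)\\
2^3&A_1^4D_4&2A^4,2B^3&(8,4^2)\\
2^3&A_1^8&2B^7&(4^4)'\\
2^4&A_1^8&2A^8,2B^7&(4^4)\\
4&A_3D_5&2B,4B^2&(10,6)\\
4\times2&A_1^2A_3^2&2A^2,2B,4B^4&(6^2,4)\\
\Dih_8&B_1^2B_4&2A^4,2B,4B^2&(9,3^2,1)\\
\Dih_8&B_1B_2B_3&2A^2,2B^3,4B^2&(7,5,3,1)\\
\Dih_8&B_1^2B_2^2&2B^5,4B^2&(5^2,3^2)\\
Q_8&B_1^3B_3&2B,4B^6&(7,3^3)\\
Q_8&B_2^3&2B,4B^6&(5^3,1)\\
4\circ\Dih_8&A_3B_1^3&2A^6,2B,4B^8&(6,3^3,1)\\
\Dih_8\times2&\bar A_1^2B_1^2B_2&2A^6,2B^5,4B^4&(5,4,3^2,1)\\
Q_8\times2&\bar A_1^2B_1^4&2A^2,2B,4B^{12}&(4,3^4)\\
2^{1+4}_-&B_1^5&2A^{10},2B,4B^{20}&(3^5,1)\\ \hline
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{$G=E_8$: the remaining admissible subgroups}\label{e8b}
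\[
\begin{array}{|c|c|c|c|}
\hline
F&C_G(F)^0&\text{elements}&\text{overgroup}\\ \hline
\Alt_5&A_1&2B^{15},3B^{20},5A^{24}&A_4^2\\
\Sym_5&A_1&2A^{10},2B^{15},3B^{20},4B^{30},5A^{24},6A^{20}&A_4^2\\ \hline
3^2&A_2^4&3B^8&A_2^4\\
3^2.2&A_1^4&2B^9,3B^8&A_2^4\\
3\times\Dih_6&A_1A_2A_2&2A^3,3B^8,6A^6&A_2^4\\
3^2.2^2&A_1^3&2A^6,2B^9,3B^8,6A^{12}&A_2^4\\
3^2.4&A_1^2&2B^9,3B^8,4B^{18}&A_2^4\\
3^2.\Dih_8&A_1^2&2A^{12},2B^9,3B^8,4B^{18},6A^{24}&A_2^4\\ \hline
3&A_8&3A^2&\\
\Dih_6&B_4&2B^3,3A^2&A_8\\
5&A_4^2&5A^4&\\
\Dih_{10}&B_2^2&2B^5,5A^4&A_4^2\\
\Frob_{20}&B_2&2B^5,4B^{10},5A^4&A_4^2\\
6&A_1A_2A_5&2A,3B^2,6A^2&\\
\Dih_{12}&\bar A_1A_1C_3&2A^4,2B^3,3B^2,6A^2&A_1A_2A_5\\
G_{12}&\bar A_1A_1A_3&2A,3B^2,4A^6,6A^2&A_1A_2A_5\\
3&A_2E_6&3B^2&\\
\Dih_6&A_1F_4&2A^3,3B^2&A_2E_6\\
\Dih_6&A_1C_4&2B^3,3B^2&A_2E_6\\ \hline
\Alt_4&A_2A_2&2B^3,3A^8&D_4^2\\
\Sym_4&A_1A_1&2B^9,3A^8,4B^6&D_4^2\\
\Alt_4&A_2G_2&2B^3,3B^8&D_4^2\\
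\Alt_4\times2&\bar A_1A_1A_2&2A^4,2B^3,3B^8,6A^8&D_4^2\\
\Sym_4&A_1G_2&2A^6,2B^3,3B^8,4B^6&D_4^2\\
\Sym_4&\bar A_1A_1A_1&2B^9,3B^8,4B^6&D_4^2\\
\Sym_4\times2&\bar A_1A_1A_1&2A^{10},2B^9,3B^8,4B^{12},6A^8&D_4^2\\ \hline
2&A_1E_7&2A&\\
4&A_1A_7&2A,4A^2&\\
Q_8&\bar A_1D_4&2A,4A^6&A_1A_7\\
SL_2(3)&\bar A_1A_2&2A,3B^8,4A^6,6A^8&A_1A_7\\ \hline
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{$G=E_7$ (adjoint): admissible subgroups}\label{e7}
\[
\begin{array}{|c|c|c|c|}
\hline
F&C_G(F)^0&\text{elements}&\tilde F\\ \hline
2&A_1D_6&2A&(12,4)\\
2^2&A_1^3D_4&2A^3&(8,4^2)\\
2^3&A_1^7&2A^7&(4^4)\\
4&A_1A_3^2&2A,4A^2&(6^2,4)\\
\Dih_8&\bar A_1B_1^2B_2&2A^5,4A^2&(5,4,3^2,1)\\
Q_8&\bar A_1B_1^4&2A,4A^6&(4,3^4)\\ \hline
2&A_7&2B&4\\
2^2&D_4&2B^3&Q_8\\
\Alt_4&A_2&2B^3,3A^8&SL_2(3)\\
3&A_2A_5&3A^2&6\\
\Dih_6&A_1C_3&2A^3,3A^2&\Dih_{12}\\
\Dih_6&A_1A_3&2B^3,3A^2&G_{12}\\
\Alt_4&A_1A_2&2A^3,3A^8&\Alt_4\times2\\
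\Sym_4&A_1A_1&2A^9,3A^8,4A^6&\Sym_4\times2\\ \hline
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{$G=E_6$ (adjoint): admissible subgroups}\label{e6}
\[
\begin{array}{|c|c|c|c|}
\hline
F&C_G(F)^0&\text{elements}&\tilde F\\ \hline
2&A_1A_5&2A&6\\
3&A_2^3&3A^2&3^2\\
\Dih_6&A_1A_2&2A^3,3A^2&3\times\Dih_6\\ \hline
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{$G=F_4$: admissible subgroups}\label{f4}
\[
\begin{array}{|c|c|c|c|}
\hline
F&C_G(F)^0&\text{elements}&\text{partition or overgroup}\\ \hline
2&B_4&2A&(9)\\
2^2&D_4&2A^3&(8,1)\\
2^2&A_1^2C_2&2A,2B^2&(5,4)\\
2^3&A_1^4&2A^3,2B^4&(4^2,1)\\
4&A_1A_3&2A,4A^2&(6,3)\\
\Dih_8&B_1B_2&2A^3,2B^2,4A^2&(5,3,1)\\
Q_8&B_1^3&2A,4A^6&(3^3)\\ \hline
2&A_1C_3&2B&\\
3&A_2A_2&3A^2&\\
\Dih_6&A_1A_1&2B^3,3A^2&A_2A_2\\
\Alt_4&A_2&2A^3,3A^8&D_4\\
\Sym_4&A_1&2A^3,2B^6,3A^8,4A^6&D_4\\ \hline
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{$G=G_2$: admissible subgroups}\label{g2}
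\[
\begin{array}{|c|c|c|c|}
\hline
F&C_G(F)^0&\text{elements}&\text{overgroup}\\ \hline
2&A_1A_1&2A&\\
3&A_2&3A^2&\\
\Dih_6&A_1&2A^3,3A^2&A_2\\ \hline
\end{array}
\]
\end{table}

\clearpage
\end{document}
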